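\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}{\Large\bf Born-Again Braneworld in Five Dimensions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the born-again scenario of Kanno, Sasaki and Soda, two branes pass through each other and their tensions change sign. The scenario was found for homogeneous branes, from a low-energy action that was assumed to hold at the collision. We derive it from the full five-dimensional Einstein equations, without symmetry, for any nonzero collision velocity, and with an inflaton on either brane. For every analytic three-metric on the collision surface, and all analytic rapidity and inflaton data obeying one constraint, we construct an exact solution that is analytic through the collision. Every transversal collision with analytic fields arises in this way, and a smooth one is fixed to all orders by the same data. For vacuum branes whose Hubble rates are below the tension scale, reversal of the tensions is the only regular outcome that keeps the brane metrics twice continuously differentiable. We also obtain the exact Weyl stress at the collision and a nonlinear restriction on inflaton perturbations.
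\end{abstract}

\section{Introduction}

The big bang may have been preceded by a contracting phase, as in the pre-big-bang scenario~\cite{pbb}. The difficulty is to connect that phase to the expanding one. Braneworld models offer a way to do so, because what looks like a big bang in four dimensions may be a collision of two branes in five~\cite{crunch}.

Kanno, Sasaki and Soda~\cite{KSS1,KSS2} studied such a collision in the Randall--Sundrum model~\cite{RS} with detuned tensions. They found homogeneous solutions of the low-energy theory in which the radion passes through zero while the brane metrics stay regular. Afterwards the tensions and matter Lagrangians have the opposite signs. They stressed that the validity of the effective action at the collision was an assumption. This action is now known to receive corrections at second order in the collision velocity~\cite{dRW1,MTS}.

Later work has treated brane collisions in five dimensions. Tolley, Turok and Steinhardt~\cite{TTS} embedded the incoming and outgoing regions in a common spacetime and proposed a matching rule for linear perturbations. McFadden, Turok and Steinhardt~\cite{MTS} solved for the background and its linear perturbations as series in time and in velocity. Regularity at the collision was used in~\cite{LMT} to select a homogeneous solution of heterotic M-theory. De Rham and Webster~\cite{dRW1,dRW2} derived covariant equations that hold to all orders in the velocity and to leading order in the separation. Each of these results rests on homogeneity, linearization or a truncated expansion. To our knowledge, nonlinear inhomogeneous regular collisions of branes with tension have been neither constructed nor classified.

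In this paper, we do both for analytic fields, in a neighborhood of the collision. The outcome resembles the construction of spacetimes from data on a Killing horizon~\cite{Moncrief,KP} or at an isotropic singularity~\cite{AT}, but here there is in general no Killing vector, and boundary conditions must hold on two intersecting branes. Formal expansions at a different kind of corner, where an umbilic boundary meets conformal infinity, were studied in~\cite{McKeown}. We take the gauge and its boundary conditions from the work of Fournodavlos and Smulevici on a single umbilic boundary~\cite{FS}. We also use Goursat's idea of following characteristics between two intersecting curves~\cite{Goursat}, and Nagumo's norms~\cite{Nagumo}. The step that gives convergence is an estimate for waves in a wedge which is uniform in the order of the expansion.

\section{Collision Dynamics}

We consider two $Z_2$-symmetric branes $B_s$, $s=\oplus,\ominus$, and write $\bar s$ for the other label. The action is
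\begin{equation}
S=\frac{1}{2\kappa^2}\int d^5x\sqrt{-g}\Big(R+\frac{12}{\ell^2}\Big)
+\sum_s\int_{B_s}d^4x\sqrt{-h}\,{\cal L}^s,\qquad
{\cal L}^s=-\frac{\epsilon_s}{2}(\partial\phi_s)^2-W_s(\phi_s).
\end{equation}
Here $\epsilon_s=\pm1$, and $W_s$ is any analytic function. It includes the tension. A vacuum brane has constant $\phi_s$ and $W_s\equiv\sigma_s$. Let $n_s$ be the unit normal pointing into the bulk, $K_{\mu\nu}=\nabla_\mu n_\nu$ the extrinsic curvature, and $D$ the covariant derivative on the brane. We drop the label $s$ when only one brane is involved. The field equations are
\begin{gather}
{\cal E}_{ab}\equiv R_{ab}+\frac{4}{\ell^2}g_{ab}=0,\label{bulk}\\
{\cal B}_{\mu\nu}\equiv K_{\mu\nu}-S_{\mu\nu}=0,\qquad
S_{\mu\nu}=-\frac{\kappa^2}{2}\Big(T_{\mu\nu}-\frac13Th_{\mu\nu}\Big),\label{junction}\\
\epsilon D^2\phi=W'(\phi),\label{inflaton}
\end{gather}
with $T_{\mu\nu}=\epsilon\,\partial_\mu\phi\,\partial_\nu\phi+{\cal L}h_{\mu\nu}$. Wherever (\ref{inflaton}) holds, $T_{\mu\nu}$ is conserved, and the Codazzi identity gives
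\begin{equation}
n^a{\cal E}_{a\nu}=D^\mu\big({\cal B}_{\mu\nu}-{\cal B}^\rho{}_\rho\,h_{\mu\nu}\big).
\label{codazzi}
\end{equation}

Let $\Sigma$ be the three-surface on which the branes meet. We use coordinates $x^i$ along $\Sigma$ and two further coordinates $z^A=(z^\oplus,z^\ominus)$, with
\begin{equation}
B_s=\{z^{\bar s}=0\},\qquad \Sigma=\{z=0\},\qquad
\text{bulk}=\{z^\oplus\le0,\ z^\ominus\le0\}.
\end{equation}
We call a solution a \emph{regular collision} if $g$ and $\phi_s$ are smooth up to and including $\Sigma$, the metric is Lorentzian there, $\Sigma$ is spacelike, and both branes are timelike and reach $\Sigma$ from the past. We call it analytic if the fields are real analytic up to and including $\Sigma$.

Let $t_s$ be the future unit normal of $\Sigma$ within $B_s$. The rapidity $\theta(x)>0$ is defined by $g(t_\oplus,t_\ominus)=-\cosh\theta$, so that
\begin{equation}
t_{\bar s}=t_s\cosh\theta-n_s\sinh\theta,\qquad
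n_{\bar s}=t_s\sinh\theta-n_s\cosh\theta .
\label{frames}
\end{equation}
Rescaling each $z^s$ by a function of $x$ and shifting $x^i$ linearly in $z$, we arrange that $t_s=\partial/\partial z^s$ on $\Sigma$. Then
\begin{equation}
g|_\Sigma=\eta+\gamma_{ij}dx^idx^j,\qquad
\eta=-(dz^\oplus)^2-(dz^\ominus)^2-2\cosh\theta\,dz^\oplus dz^\ominus .
\label{g0}
\end{equation}
On $B_s$, indices $t$ and $n$ will denote contraction with $t_s$ and $n_s$, and $\partial_t=\partial/\partial z^s$. The \emph{collision data} are
\begin{equation}
\gamma_{ij},\qquad\theta,\qquad\varphi_s=\phi_s|_\Sigma,\qquad\pi_s=\partial_t\phi_s|_\Sigma .
\label{data}
\end{equation}

These data are not all free. We differentiate $g(t_\oplus,t_\ominus)=-\cosh\theta$ along $\Sigma$, and use (\ref{frames}) together with $g(\nabla_it_s,n_s)=-K^s_{ti}$. This gives the identity
\begin{equation}
\partial_i\theta=-K^\oplus_{ti}-K^\ominus_{ti},
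\label{angle}
\end{equation}
a Lorentzian form of Joachimsthal's theorem on intersecting surfaces. The junction conditions turn it into the constraint
\begin{equation}
d\theta=\frac{\kappa^2}{2}\sum_s\epsilon_s\pi_s\,d\varphi_s .
\label{constraint}
\end{equation}
In particular, vacuum branes must collide with uniform rapidity.

The expansion tensor $\chi^s_{ij}=g(\nabla_it_s,\partial_j)$ is also fixed. By (\ref{frames}), $\chi^{\bar s}_{ij}=\chi^s_{ij}\cosh\theta-K^s_{ij}\sinh\theta$ for both $s$. Vacuum branes have $K_{\mu\nu}=-k_sh_{\mu\nu}$ with $k_s=\kappa^2\sigma_s/6$, and hence
\begin{equation}
\chi^s_{ij}=H_s\gamma_{ij},\qquad
H_s=-\frac{k_s\cosh\theta+k_{\bar s}}{\sinh\theta}.
\label{hubble}
\end{equation}
For homogeneous branes this Hubble rate was found in~\cite{dRW1,dRW2}. To compare with the low-energy theory, put $k_\oplus=1/\ell+\kappa^2\delta\sigma^\oplus/6$ and $k_\ominus=-1/\ell+\kappa^2\delta\sigma^\ominus/6$. For small $\theta$, the radion $\Phi$ of~\cite{KSS1} has $\dot\Phi=-2\theta/\ell$, and (\ref{hubble}) becomes
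$H_\ominus\dot\Phi+\dot\Phi^2/4=\kappa^2(\delta\sigma^\oplus+\delta\sigma^\ominus)/3\ell$.
This is the relation obtained there, evaluated at $\Phi=0$.

We shall need one more consequence of (\ref{frames}). If a symmetric form $M_{AB}$ has $M(t_\oplus,n_\oplus)=0$, then $M(t_\ominus,n_\ominus)=\sinh\theta\cosh\theta\,[M(t_\oplus,t_\oplus)+M(n_\oplus,n_\oplus)]$. Therefore
\begin{equation}
M(t_s,n_s)=0\ \text{ for both }s\quad\Longrightarrow\quad M_{AB}\propto\eta_{AB}.
\label{twoframes}
\end{equation}

Now suppose that (\ref{bulk})--(\ref{inflaton}) hold in a full neighborhood of $\Sigma$ in $\mathbb{R}^2\times\Sigma$, with $n_s$ pointing towards $z^{\bar s}<0$ all along $B_s$. We call this a \emph{crossing solution}. After the collision, the region between the branes is the quadrant $z^\oplus,z^\ominus\ge0$, whose inward normals are $-n_s$. Reversing $n_s$ in (\ref{junction}) is equivalent to reversing $T_{\mu\nu}$, and (\ref{inflaton}) is invariant under ${\cal L}\to-{\cal L}$. Thus the future quadrant is a two-brane spacetime with Lagrangians $-{\cal L}^s$, tensions included. A crossing solution is precisely a born-again braneworld.

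\section{Exact Born-Again Braneworld}

We now show that analytic data obeying (\ref{constraint}) determine exactly one crossing solution. Throughout, ``degree'' means degree of homogeneity in $z$, and $O_m$ denotes a quantity whose Taylor expansion in $z$ has no term of degree less than $m$.

\subsection{Waves in a wedge}

Each order of the expansion leads to the same two-dimensional problem. Fix a point of $\Sigma$, put $\lambda=e^{-\theta}<1$, and introduce
\begin{equation}
U=\lambda^{-1/2}z^\oplus+\lambda^{1/2}z^\ominus,\qquad
V=\lambda^{1/2}z^\oplus+\lambda^{-1/2}z^\ominus .
\end{equation}
Then $\eta=-dU\,dV$, the brane $B_\oplus$ is the line $V=\lambda U$, and
\begin{equation}
t_\oplus+n_\oplus=2\lambda^{-1/2}\partial_U,\qquad
t_\oplus-n_\oplus=2\lambda^{1/2}\partial_V .
\label{null}
\end{equation}
The formulas for $B_\ominus$ follow by exchanging $U$ and $V$.

Let $u(z)$ be a homogeneous polynomial of degree $m\ge2$ whose values are tensors of rank $j\le2$. Let ${\sf R}_s$ be the reflection $n_s\to-n_s$, acting on these values. We write $u^{\rm ev}=\frac12(1+{\sf R}_s)u$ and $u^{\rm od}=\frac12(1-{\sf R}_s)u$, and consider
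\begin{equation}
\partial_U\partial_Vu=f,\qquad
\partial_t\big(\partial_nu^{\rm ev}+\partial_tu^{\rm od}\big)=G_s\quad\text{on }B_s,
\label{model}
\end{equation}
with $f$ and $G_s$ of degree $m-2$. By homogeneity, this prescribes Neumann data for the even components and Dirichlet data for the odd ones.

On $\mathbb{C}^2$ we use the norm
\begin{equation}
{\cal N}(U,V)=\max\Big\{|U|+\tfrac12|V-\lambda U|,\ |V|+\tfrac12|U-\lambda V|\Big\}.
\end{equation}
Since $\lambda+\frac12(1-\lambda^2)\le1$, we have ${\cal N}(U,\lambda U)=|U|$. Let $\|\cdot\|$ denote the supremum over ${\cal N}\le1$, restricted to the complexified line for a function on $B_s$. Put $\Delta=(\|f\|+\sum_s\|G_s\|)/(m-1)$. Constants $C$ will not depend on $m$.

Take a point with ${\cal N}(U,V)\le1$ and let $L=|V-\lambda U|$. The characteristic segment from this point to $(U,\lambda U)$ ends where ${\cal N}=|U|\le1-L/2$. By convexity, ${\cal N}\le1-\tau L/2$ at the fraction $\tau$ of the segment. Integrating the wave equation along it gives
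\begin{equation}
|\partial_Uu(U,V)-\partial_Uu(U,\lambda U)|
\le L\|f\|\int_0^1(1-\tau L/2)^{m-2}d\tau\le2\Delta .
\end{equation}
The same argument applies to $\partial_Vu$. With $P=\partial_Uu(1,\lambda)$ and $Q=\partial_Vu(\lambda,1)$, we have shown
\begin{equation}
\|\partial_Uu-U^{m-1}P\|\le2\Delta,\qquad
\|\partial_Vu-V^{m-1}Q\|\le2\Delta .
\label{char}
\end{equation}

By (\ref{null}), the condition on $B_\oplus$ integrates to
$\partial_Uu-\lambda{\sf R}_\oplus\partial_Vu=\lambda UG_\oplus/(m-1)$.
We evaluate it at $(1,\lambda)$, evaluate its counterpart on $B_\ominus$ at $(\lambda,1)$, and use (\ref{char}). The result is
\begin{equation}
|P-\lambda^m{\sf R}_\oplus Q|+|Q-\lambda^m{\sf R}_\ominus P|\le C\Delta .
\end{equation}
The product ${\sf R}_\oplus{\sf R}_\ominus$ is a boost of rapidity $2\theta$. Its eigenvalues on tensors of rank $j$ are $\lambda^{2l}$ with integers $|l|\le j$. Hence $1-\lambda^{2m}{\sf R}_\oplus{\sf R}_\ominus$ is invertible for $m>j$, and it tends to the identity as $m\to\infty$. It follows that $|P|+|Q|\le C\Delta$.

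Equation (\ref{char}) and Euler's relation $mu=U\partial_Uu+V\partial_Vu$ now give $\|u\|\le C\Delta/m$. In particular, the linear map $u\mapsto(f,G_\oplus,G_\ominus)$ is injective. Both sides have $m+1$ coefficients per component, so it is bijective. We have proved the following.

\begin{lemma}
For $m\ge2$ and $m>j$, the problem (\ref{model}) has a unique solution of degree $m$, and
\begin{equation}
m^2\|u\|\le C\big(\|f\|+\|G_\oplus\|+\|G_\ominus\|\big),
\label{estimate}
\end{equation}
with $C$ independent of $m$.
\end{lemma}

\subsection{Uniqueness}

Suppose that two metrics obey (\ref{g0}) and differ by $u+O_{m+1}$, with $u$ of degree $m\ge1$. Their Ricci tensors then differ by $\delta R+O_{m-1}$, and their extrinsic curvatures by $\delta K+O_m$. Derivatives along $\Sigma$ do not lower the degree, so $\delta R$ and $\delta K$ are the flat-space linearizations with $\partial_i$ omitted. Define
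\begin{equation}
\Box=\eta^{AB}\partial_A\partial_B,\qquad
F_{ABi}=\partial_Au_{Bi}-\partial_Bu_{Ai},\qquad
\rho=\partial^A\partial^Bu_{AB}-\Box u^A{}_A .
\end{equation}
Then
\begin{align}
\delta R_{ij}&=-\tfrac12\Box u_{ij},&
\delta K_{ij}&=\tfrac12\partial_nu_{ij},\label{lin1}\\
\delta R_{Ai}&=\tfrac12\partial^BF_{ABi},&
\delta K_{ti}&=\tfrac12F_{nti},\label{lin2}\\
\delta R_{AB}&=\tfrac12\rho\,\eta_{AB}-\tfrac12\partial_A\partial_Bu^i{}_i,&
\delta K_{tt}&=\tfrac12\partial_nu_{tt}-\partial_tu_{nt}.\label{lin3}
\end{align}
As a special case,
\begin{equation}
u_{AB}=\partial_A\xi_B+\partial_B\xi_A\quad\Longrightarrow\quad
\rho=0,\qquad\delta K_{tt}=-\partial_t^2\xi_n .
\label{bend}
\end{equation}

Consider two regular collisions with the same data, and assume that
\begin{equation}
g'-g=O_m,\qquad\phi_s'-\phi_s=O_{m+1}.
\label{induction}
\end{equation}
This is true for $m=1$. Since $S'_{\mu\nu}-S_{\mu\nu}=O_m$, the field equations require $\delta R=0$, and $\delta K=0$ on both branes.

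Equation (\ref{lin1}) gives $u_{ij}=0$. For $m\ge2$ this is Lemma~1 with $j=0$, and for $m=1$ it holds because $n_\oplus$ and $n_\ominus$ are independent. By (\ref{lin2}), $F_{ABi}$ is independent of $z$ and vanishes on a brane. Thus $u_{Ai}=\partial_A\xi_i$ with $\xi_i=z^Au_{Ai}/(m+1)$. Equation (\ref{lin3}) gives $\rho=0$. This is the integrability condition for $u_{AB}$ to have the form (\ref{bend}), and the solution of degree $m+1$ is
\begin{equation}
m\,\xi_A=z^Bu_{AB}-\frac{\partial_A(z^Bz^Cu_{BC})}{2(m+1)} .
\end{equation}
Since $m+1\ge2$, the condition $\delta K_{tt}=0$ implies $\xi_n=0$ on each brane.

The map $(z,x)\mapsto(z,x)+\xi$ therefore preserves both branes, and it changes $g$ by $u+O_{m+1}$ and $\phi_s$ by $O_{m+1}$. After applying it, we have $g'-g=O_{m+1}$ and still $\phi'_s-\phi_s=O_{m+1}$. The inflaton equation then gives $\partial_t^2(\phi_s'-\phi_s)=O_m$. Hence (\ref{induction}) holds with $m+1$ in place of $m$, and the induction is complete.

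If both solutions are analytic, we compare them in the geodesic coordinates
\begin{equation}
(y,x)\mapsto\exp_x\big(y^\oplus t_\oplus+y^\ominus t_\ominus\big).
\label{geodesic}
\end{equation}
The maps used above are the identity to first order on $\Sigma$, so they do not affect the form of a solution in these coordinates. The metrics, brane positions and inflatons thus have the same Taylor series in $y$, and so they coincide.

\begin{theorem}
Two regular collisions with the same Lagrangians and data agree at $\Sigma$ to any finite order, up to a change of coordinates that preserves the branes and fixes $\Sigma$. If both are analytic, they coincide near $\Sigma$ in the coordinates (\ref{geodesic}).
\end{theorem}

\subsection{Lowest orders}

We turn to existence, for analytic data obeying (\ref{constraint}). Lemma~1 does not cover tensors of rank two at degrees one and two, so we treat these directly. We start from the metric (\ref{g0}), extended independently of $z$, and from $\phi_s=\varphi_s+\pi_sz^s$. Note that the choice
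\begin{equation}
\xi=\sum_sc_s(x)\,(z^s)^{m+1}n_s
\label{bend2}
\end{equation}
in (\ref{bend}) changes $K_{tt}$ at degree $m-1$ by any desired amount on each brane. It leaves all other entries of (\ref{lin1})--(\ref{lin3}) unchanged.

At degree one, we choose $\partial_nu_{ij}$ on both branes so that ${\cal B}_{ij}=0$ on $\Sigma$, and use (\ref{bend2}) to set ${\cal B}_{tt}=0$ there. We choose $F_{ABi}$ so that ${\cal B}^\oplus_{ti}=0$ on $\Sigma$. The identity (\ref{angle}) and the constraint (\ref{constraint}) then give ${\cal B}^\ominus_{ti}=0$ as well. Next we add to $\phi_s$ the multiple of $(z^s)^2$ that makes (\ref{inflaton}) hold on $\Sigma$.

At this stage ${\cal B}^s_{\mu\nu}=z^sb^s_{\mu\nu}(x)+O_2$. We add terms of degree two to the metric in four steps, none of which disturbs the earlier ones.
\begin{enumerate}
\item By Lemma~1 with $j=0$, choose $u_{ij}$ so that ${\cal E}_{ij}|_\Sigma=0$ and $b^s_{ij}=0$.
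\item Choose $u_{Ai}$ so that ${\cal E}_{Ai}|_\Sigma=0$. This is possible because $F_{ABi}$ can be any two-form linear in $z$.
\item Choose $u_{AB}=c(x)\,z^Cz_C\,\eta_{AB}$, for which $\rho=-4c$, so that $\eta^{AB}{\cal E}_{AB}|_\Sigma=0$.
\item Use (\ref{bend2}) to set $b^s_{tt}=0$.
\end{enumerate}
The remaining equations hold automatically. Since $b^s_{\mu\nu}$ is now traceless, (\ref{codazzi}) reduces on $\Sigma$ to ${\cal E}_{n\nu}=-b_{t\nu}$. Its $i$ component gives $b^s_{ti}=0$. Its $t$ component gives ${\cal E}(n_s,t_s)=0$ for both $s$, so ${\cal E}_{AB}|_\Sigma=0$ by (\ref{twoframes}) and step~3.

We have obtained analytic fields $\hat g$ and $\hat\phi_s$ with the given data. Their errors are $O_1$ in (\ref{bulk}) and (\ref{inflaton}), and $O_2$ in (\ref{junction}).

\subsection{Convergence}

We seek an exact solution $g=\hat g+u$, $\phi_s=\hat\phi_s+\psi_s$, where now $u,\psi_s=O_3$. Hatted quantities refer to $\hat g$ and $\hat\phi_s$. We introduce the gauge vector
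\begin{equation}
{\cal V}_a=g^{bc}\big(\hat\nabla_bu_{ac}-\tfrac12\hat\nabla_au_{bc}\big)
\end{equation}
and replace (\ref{bulk}) by
\begin{equation}
{\cal E}_{ab}-\nabla_{(a}{\cal V}_{b)}=0 .
\label{reduced}
\end{equation}
Second derivatives of $u$ enter this equation only through $-\frac12g^{cd}\partial_c\partial_du_{ab}$. On each brane we impose (\ref{inflaton}) and, following~\cite{FS},
\begin{equation}
\hat n^au_{a\mu}=0,\qquad K_{\mu\nu}=S_{\mu\nu},\qquad\hat n^a{\cal V}_a=0 .
\label{bc}
\end{equation}

The first condition implies $n=\hat n/N$, with $N^2=1+\hat n^a\hat n^bu_{ab}$. Consequently $2NK_{\mu\nu}$ is the tangential part of the Lie derivative of $g$ along $\hat n$, and
\begin{equation}
\hat n^a{\cal V}_a=h^{\mu\nu}\hat n^a\big(\hat\nabla_\mu u_{a\nu}-\tfrac12\hat\nabla_au_{\mu\nu}\big)
+\frac{1}{2N^2}\hat n^a\hat n^b\hat n^c\hat\nabla_au_{bc}.
\end{equation}
It also allows us to write $\hat n^a\hat\nabla_\mu u_{a\nu}$ without derivatives of $u$. Given the first condition, the other two are therefore equivalent to
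\begin{equation}
\hat n^a\partial_au_{\mu\nu}=J_{\mu\nu},\qquad
\hat n^a\hat n^b\hat n^c\partial_au_{bc}=J,
\label{robin}
\end{equation}
where $J_{\mu\nu}$ and $J$ are analytic functions of $(z,x,u,\psi,\partial_\mu\psi)$. For $u=\psi=0$ they reduce to $-2\hat{\cal B}_{\mu\nu}$ and its trace, which are $O_2$.

We apply $\partial_t^2$ to the first condition in (\ref{bc}) and $\partial_t$ to (\ref{robin}). Nothing is lost, because the integration constants vanish for $u,\psi=O_3$. We solve (\ref{inflaton}) for $\partial_t^2\psi$, and use it to eliminate this derivative from the boundary conditions. Finally, we choose a point $x=0$ of $\Sigma$ and freeze the leading coefficients at $z=x=0$. The system becomes
\begin{equation}
\partial_U\partial_Vu=f,\qquad
\partial_t\big(\partial_nu^{\rm ev}+\partial_tu^{\rm od}\big)=G_s,\qquad
\partial_t^2\psi_s=I_s,
\label{system}
\end{equation}
where the last two equations hold on $B_s$ and the left sides have constant coefficients. Let $w$ stand for $u$, $\psi$ and their derivatives up to second order, except those with two $z$-derivatives. Each component of $f$, $G_s$ and $I_s$ has the form
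\begin{equation}
\alpha(z,x,w)\cdot\partial_z^2u+\beta(z,x,w),\qquad
\alpha(0,0,0)=0,\qquad\beta(0,x,0)=0,
\label{rhs}
\end{equation}
with $\alpha$ and $\beta$ analytic near the origin. The condition on $\alpha$ comes from the freezing. The condition on $\beta$ is the result of Section~3.3. For $u,\psi=O_3$, the expression (\ref{rhs}) is $O_1$. Thus the left sides of (\ref{system}) need to be inverted only in degrees $m\ge3$, where Lemma~1 applies.

Let $x$ range over the complex polydisc $\max_i|x^i|<\delta\le1$, and put $d(x)=1-\max_i|x^i|/\delta$. For $f_m$ of degree $m$ and holomorphic in $x$, define
\begin{equation}
|f_m|_p=\sup_x\,d(x)^p\,\|f_m(\cdot,x)\| .
\end{equation}
This is nonincreasing in $p$. Cauchy's inequality, on discs of radius $1/m$ in the norm ${\cal N}$ and of radius $\delta\,d(x)/(p+1)$ in $x$, gives
\begin{equation}
|\partial_zf_m|_p\le Cm|f_m|_p,\qquad
|\partial_xf_m|_{p+1}\le C(p+1)\delta^{-1}|f_m|_p\qquad(m,p\ge1).
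\label{cauchy}
\end{equation}
Here and below $C$ is independent of $m$, $p$ and $\delta$. For series in $z$ we use the norms
\begin{equation}
\|f\|_{\cal A}=\sum_{m\ge0}\delta^{2m}|f_m|_m,\qquad
\|u\|_X=\sum_{m\ge3}m^2\delta^{2(m-2)}|u_m|_{m-2},
\end{equation}
and likewise on the branes. Both define Banach spaces, and $\|ff'\|_{\cal A}\le\|f\|_{\cal A}\|f'\|_{\cal A}$.

For $a+b\le2$, the derivative $\partial_z^a\partial_x^bu_m$ has degree $m-a$, and (\ref{cauchy}) gives
$|\partial_z^a\partial_x^bu_m|_{m-a}\le Cm^2\delta^{-b}|u_m|_{m-2}$.
Hence $\|\partial_z^a\partial_x^bu\|_{\cal A}\le C\delta^{4-2a-b}\|u\|_X$, and so
\begin{equation}
\|\partial_z^2u\|_{\cal A}\le C\|u\|_X,\qquad
\|w\|_{\cal A}\le C\delta\|(u,\psi)\|_X,\qquad
\|z\|_{\cal A}+\|x\|_{\cal A}\le C\delta .
\label{small}
\end{equation}
The functions $\alpha$ and $\beta$ are fixed convergent power series without constant term. For small $\delta$ we may substitute $(z,x,w)$ into them in the Banach algebra ${\cal A}$. On the unit ball of $X$, the expression (\ref{rhs}) then has norm at most $C\delta$ and Lipschitz constant at most $C\delta$.

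Now apply (\ref{estimate}) at each $x$ and each degree, and integrate twice for $\psi_s$. This shows that the solution of (\ref{system}) with given $O_1$ right sides satisfies
\begin{equation}
\|(u,\psi)\|_X\le C\|(f,G_s,I_s)\|_{\cal A}.
\end{equation}
For small $\delta$, iteration of (\ref{system}) is therefore a contraction of the unit ball of $X$. Started from zero, it preserves the reality of the fields and the symmetry of $u_{ab}$. Its fixed point is a series that converges for ${\cal N}(z)<\delta^2d(x)$, and it solves (\ref{reduced}), (\ref{bc}) and (\ref{inflaton}).

\subsection{Gauge condition}

It remains to show that ${\cal V}=0$. The Bianchi identity applied to (\ref{reduced}) gives
\begin{equation}
\nabla^b\nabla_b{\cal V}_a+R_a{}^b{\cal V}_b=0 .
\end{equation}
On each brane $n^a{\cal V}_a=0$, while (\ref{codazzi}) and (\ref{reduced}) give $n^a\nabla_{(a}{\cal V}_{\mu)}=0$. Suppose that ${\cal V}$ does not vanish, and let $v$ be its term of lowest degree. This degree is at least two, since $u=O_3$. At each real $x$, the lowest-order parts of these equations are
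\begin{equation}
\Box v_a=0,\qquad v_n=\partial_nv_\mu=0\quad\text{on both branes}.
\end{equation}
Lemma~1 with $j=1$ gives $v=0$, a contradiction. Hence ${\cal V}=0$, and $g$ solves the Einstein equations.

We now have a crossing solution near each point of $\Sigma$. By Theorem~1 and analyticity, these solutions agree on overlaps when written in the coordinates (\ref{geodesic}). They therefore define one solution near all of $\Sigma$. Its branes are graphs $y^{\bar s}=Y_s(y^s,x)$, and setting $z^{\bar s}=y^{\bar s}-Y_s$ restores the coordinates of Section~2. This establishes our main result.

\begin{theorem}
Let $\gamma$ be an analytic Riemannian metric on an analytic three-manifold $\Sigma$, and let $\theta>0$, $\varphi_s$ and $\pi_s$ be analytic functions on $\Sigma$. These are the data of a regular collision if and only if they satisfy (\ref{constraint}). In that case there is an analytic crossing solution with these data, unique near $\Sigma$ up to isometry. Its past quadrant is a two-brane spacetime with Lagrangians ${\cal L}^s$, and its future quadrant is one with Lagrangians $-{\cal L}^s$. Every analytic regular collision is, near $\Sigma$, the past quadrant of such a solution.
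\end{theorem}

The bulk curvature, both brane metrics and both inflatons are analytic across $\Sigma$. No smallness is required of the inhomogeneity, the rapidity or the detuning. For vacuum branes, the solutions are labeled by an arbitrary analytic three-metric and a constant $\theta>0$.

\subsection{Signs of the tensions}

One may ask whether the change of sign is only a feature of analytic continuation. Consider a regular collision of vacuum branes with $|H_s|<|k_s|$. This includes the low-energy regime of~\cite{KSS1} and, by (\ref{hubble}), tuned tensions at any rapidity. Let the outgoing spacetime be the time reverse of any regular collision of vacuum branes with the same $\kappa$ and $\ell$. We allow it to have arbitrary tensions $k_s'$ and rapidity $\theta'$. We require only that each brane joins its outgoing counterpart along $\Sigma$ with a $C^2$ induced metric.

Then $\gamma$, $H_s$ and the scalar curvature of each brane are continuous. The Gauss equation gives $R(h)=12(k_s^2-\ell^{-2})$, so $k_s'=\pm k_s$. Equation (\ref{hubble}) and its time reverse can be written as
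\begin{equation}
H_s-k_s=e^{\theta}(H_{\bar s}+k_{\bar s}),\qquad
H_s+k'_s=e^{\theta'}(H_{\bar s}-k'_{\bar s}).
\label{inout}
\end{equation}
Since $|H_s|<|k_s|$, the first equation forces $k_\oplus$ and $k_\ominus$ to have opposite signs, and the second does the same for $k'_\oplus$ and $k'_\ominus$. So either both tensions are reversed or neither is. If neither is, (\ref{inout}) gives $H_s+k_s=e^{\theta+\theta'}(H_s+k_s)$, which is impossible. If both are, it gives $\theta'=\theta$. Together with Theorem~1, this yields the following.

\begin{theorem}
Let a regular collision of vacuum branes with $|H_s|<|k_s|$ be joined to a regular outgoing vacuum solution so that both brane metrics are $C^2$. Then $\sigma'_s=-\sigma_s$ and $\theta'=\theta$. If each half is analytic, the two halves are, near $\Sigma$, the past and future quadrants of the crossing solution of Theorem~2.
\end{theorem}

\section{Observational Implication}

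Theorem~2 tells us which perturbations can pass regularly through the collision, without assuming that they are small. We take vacuum branes in the first two subsections.

\subsection{Radion fluctuation}

By (\ref{constraint}) and (\ref{hubble}), the radion velocity and the Hubble rates are uniform on $\Sigma$, and the shear vanishes. The curvature perturbation on this surface is unrestricted. Any analytic profile ${\cal R}(x)$, with $\gamma_{ij}=e^{2{\cal R}}\delta_{ij}$, occurs in an exact solution and is continuous through the collision.

The bulk acts on a brane through $E_{\mu\nu}=C_{n\mu n\nu}$, where $C_{abcd}$ is the bulk Weyl tensor. The Gauss equation gives~\cite{SMS}
\begin{equation}
R_{\mu\nu}(h)=3(k_s^2-\ell^{-2})h_{\mu\nu}-E_{\mu\nu}.
\label{sms}
\end{equation}
In general one has to solve for the bulk to find $E_{\mu\nu}$, but on $\Sigma$ it is a local function of the data. The Codazzi equation gives $C_{n\mu\nu\rho}=0$ on both branes. Applying (\ref{twoframes}) for fixed $i,j$, we find $C_{AiBj}=\eta_{AB}E_{ij}$. Tracelessness of the Weyl tensor then gives $\gamma^{kl}C_{kilj}=-2E_{ij}$. The Gauss equation for $\Sigma$ reads
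\begin{equation}
R_{ij}(\gamma)=\gamma^{kl}C_{kilj}+2(k_s^2-H_s^2-\ell^{-2})\gamma_{ij}.
\end{equation}
Also $C_{Aijk}=0$, because the two normals span the $z$-plane. Using tracelessness once more, we obtain
\begin{equation}
E_{ij}=(k_s^2-H_s^2-\ell^{-2})\gamma_{ij}-\tfrac12R_{ij}(\gamma),\qquad
E_{ti}=0,\qquad E_{tt}=\gamma^{ij}E_{ij}.
\label{weyl}
\end{equation}
Thus the dark radiation has the same density and stress on both branes at the collision, and it carries no momentum. Equation (\ref{weyl}) extends the relation of~\cite{KSS1} between the radion and the dark radiation, at the instant of collision, to arbitrary inhomogeneity and velocity.

\subsection{Gravitational waves}

In Gaussian coordinates based on $\Sigma$, the brane Ricci tensor is
$R^i{}_j(h)=R^i{}_j(\gamma)+\dot\chi^i{}_j+\chi^k{}_k\chi^i{}_j$.
Equations (\ref{sms}) and (\ref{weyl}) therefore give, on $\Sigma$,
\begin{equation}
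\dot\chi^i{}_j=2(k_s^2-H_s^2-\ell^{-2})\delta^i_j-\tfrac12R^i{}_j(\gamma).
\label{shear}
\end{equation}
Spatial curvature generates shear at exactly half the rate of four-dimensional Einstein gravity, for any amplitude, rapidity and tensions.

For a small tensor mode of wave number $q$, Eq.~(\ref{shear}) gives an amplitude proportional to $1-q^2t^2/4+O(t^3)$. This is the beginning of the Bessel function $J_0(qt)$. The blue spectrum of~\cite{KSS1} was computed from the Hankel function $H_0^{(1)}$, which diverges logarithmically at the collision, as noted in~\cite{KSS2} (see also~\cite{Starobinsky,TTS}). That mode is not the linearization of a smooth family of regular collisions. Our solutions therefore do not justify the blue spectrum, which still requires a prescription for singular perturbations.

\subsection{Inflaton perturbation}

Suppose that only one brane carries an inflaton. The exterior derivative of (\ref{constraint}) gives
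\begin{equation}
d\pi\wedge d\varphi=0 .
\label{adiabatic}
\end{equation}
Wherever $d\varphi\ne0$, the rapidity is locally a function of $\varphi$, and
\begin{equation}
\pi=\frac{2\epsilon}{\kappa^2}\frac{d\theta}{d\varphi}.
\end{equation}
This has the form of the Hamilton--Jacobi relation of Salopek and Bond~\cite{SB}, with the rapidity in place of the Hubble rate. Here it holds on all scales. Conversely, any analytic profile $\varphi(x)$ and any positive analytic function $\theta(\varphi)$ define a crossing solution, for any analytic $\gamma$.

The restriction (\ref{adiabatic}) is invisible in linear theory. About a homogeneous background, the linearized constraint only fixes $\delta\theta$ up to a constant, leaving $\delta\varphi$ and $\delta\pi$ free. At second order, (\ref{adiabatic}) demands $d\,\delta\pi\wedge d\,\delta\varphi=0$. Linear data that violate this condition are not tangent to any family of regular collisions.

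\section{Conclusion}

We have shown that the born-again transition occurs in exact solutions of five-dimensional gravity, without the low-energy approximation and without symmetry. Analytic regular collisions correspond one-to-one to analytic data obeying the constraint (\ref{constraint}). Each of them continues through the collision with the brane Lagrangians reversed. For vacuum branes with $|H_s|<|k_s|$, the reversal follows already from regularity of the two halves and $C^2$ matching of the brane metrics.

The construction is local around the collision, and we have not proved existence for data that are merely smooth. Regular collisions are also special. For vacuum branes they depend on three free functions, whereas the general solution of the four-dimensional theory depends on six, so we do not claim stability under generic perturbations. Finally, the extra dimension still shrinks to zero size at $\Sigma$, and the reversal of the matter Lagrangian still needs a quantum interpretation. The solutions found here give a classical background of bounded curvature on which these questions can be studied.

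\end{document}
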